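\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{examples}[subsection]{Examples}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\OOO}{\mathcal O}
\newcommand{\KKK}{\mathcal K}
\newcommand{\QQQ}{\mathcal Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
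\newcommand{\ep}{\varepsilon}
\newcommand{\var}{\varphi}

\title{Minimal log discrepancies of finite quotients: from volume to index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Shokurov's ACC conjecture and index conjecture for minimal log
discrepancies at most $1$, in every dimension, for all finite quotients
of klt singularities whose normalized volume is bounded below. Larger
minimal log discrepancies are covered when they are computed by lc
places of complements.
\end{abstract}

\maketitle

\section*{Introduction}
Shokurov conjectured that minimal log discrepancies (mlds) in a fixed
dimension satisfy the ascending chain condition, and that the index of a
klt singularity is bounded in terms of its mld. We prove both statements
for mlds at most $1$ on finite quotients of klt singularities of
normalized volume at least a given $v>0$ (Theorem~\ref{main}). The
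dimension and the group are arbitrary, and boundaries are allowed.

Prokhorov and Shokurov used complements to bound the index of
three-dimensional exceptional $\ep$-klt singularities
\cite[Cor.~4.5]{PS}. After Birkar's boundedness theorems \cite{Bi1},
\cite{Bi2}, this approach gave the ACC for exceptional singularities of
any dimension \cite{HLS}. In the non-exceptional case a lower bound for
the mld does not bound the index. The bounded klt complements announced
in \cite{OA} do not settle the matter, since they need not preserve the
mld. The ACC is of particular interest because it implies termination of
flips when combined with lower semicontinuity \cite{Sh2}, a proof of
which is announced in \cite{Lan}.

In arbitrary dimension there are results for toric and linear quotient
singularities \cite{Bo}, \cite{Am}, \cite{NS1}, for fixed index
\cite{Na}, for bounded families \cite{CL}, and for small mlds of
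regularity one \cite{Mo}. For threefolds see \cite{Ka}, \cite{Ji},
\cite{HLL}. Theorem~\ref{main} contains the results of \cite{Bo} and
\cite{NS1} on linear quotients, and replaces the smooth germ by any germ
of volume at least $v$. Such germs need not be isolated or complete
intersections, and they do not form finitely many algebraic families.
Their quotients have unbounded index and arbitrarily small volume.

Several ingredients are borrowed. Limits of finite subgroups of a torus
are used as in \cite{Law} and \cite{Bo}, ultraproducts as in \cite{dFM},
and fractional arcs as in \cite{DL}. The plt blow-up is that of
\cite{PS}. Intersecting its exceptional divisor with an extracted divisor
is a device from precise inversion of adjunction
\cite[Cor.~1.4.5]{BCHM}. The boundedness input is due to Xu and Zhuang
\cite{XZ3}. The new step uses this intersection to remove the terms of
high degree from the equations, so that the limit torus can act on arcs.

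We do not prove the conjectures in general. The volume bound is needed
throughout, and mlds greater than $1$ are treated only under additional
hypotheses.

Sections~1 and~2 contain definitions and quoted results. The main
theorem is proved in Section~3 and applied in Section~4. Section~5 gives
an index bound valid for every value of the mld. Two technical
propositions are proved in the Appendix.

\section{Preliminaries}
\subsection*{Notation}
We work over $\CC$, in dimension $d\ge2$, with germs in the \'etale
topology. The function field of $X$ is $\KKK(X)$. Inequalities between
vectors are coordinatewise. For the terminology of the MMP see \cite{Ko}.

Let $(X\ni x,B)$ be a klt germ. Then $\mld(X,B)$ is the least log
discrepancy of a prime divisor with center $x$. Valuations are real and
trivial on $\CC$. The log discrepancy of a valuation $\nu$ is
\[
A_{X,B}(\nu)=\sup\sum_j A_{X,B}(E_j)\,\nu(E_j),
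\]
where the supremum is taken over all log resolutions $(Y,\sum E_j)$. It
is compatible with crepant finite covers, and
$A_{X,B+D}(\nu)=A_{X,B}(\nu)-\nu(D)$; see \cite{JM}, \cite{BFFU}.

An \textit{$\RR$-complement} of the germ is a boundary $B^+\ge B$ such
that $(X,B^+)$ is lc. Its \textit{lc places} are the divisors of log
discrepancy $0$.

\begin{conjecture}[Shokurov]\label{conj}
Consider $d$-dimensional klt germs $(X\ni x,B)$ with coefficients in a
set $\Phi\subset[0,1]$.
\begin{enumerate}
\item[(i)] If $\Phi$ satisfies the DCC, then their mlds satisfy the ACC.
\item[(ii)] If $\Phi\subset\QQ$ is finite, then the Cartier index of
$K_X+B$ is bounded in terms of $d$, $\Phi$ and $\mld(X,B)$.
\end{enumerate}
\end{conjecture}

Statement (ii) fails without the klt hypothesis \cite{NS2}.

Let $\var\colon\KKK(X)\to\KK$ be an embedding over $\CC$, and let
$\partial=(\partial_1,\dots,\partial_d)$ be $\CC$-derivations of $\KK$.
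For $\sigma=h\,(dy_1\wedge\dots\wedge dy_d)^{\otimes r}$ put
$\var(\sigma)=\var(h)\det(\partial_l\var(y_j))^r$. A derivation of a
valued field $(\KK,\nu)$ is \textit{bounded} if it never decreases
$\nu$.

\begin{lemma}\label{val}
Let $(\KK,\nu)$ be a valued field and let $\var\colon\KKK(X)\to\KK$ be
an embedding such that $\nu$ has center $x$.
\begin{enumerate}
\item[(i)] If $\nu$ is integer-valued on $\KKK(X)^*$, then
$A_{X,B}(\nu)\ge\mld(X,B)$.
\item[(ii)] If $\sigma$ generates $\OOO_X(r(K_X+B))$ and the
$\partial_l$ are bounded, then $rA_{X,B}(\nu)\le\nu(\var(\sigma))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) take a log resolution on which the fiber over $x$ is a divisor.
Some component $E_j$ of this fiber has $\nu(E_j)\ge1$.

For (ii) take any log resolution, with \'etale coordinates
$y_1,\dots,y_d$ at the center of $\nu$ such that $y_1,\dots,y_k$ define
the $E_j$ through this center. Up to a unit,
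\[
\sigma=\prod_{j\le k}y_j^{rA_{X,B}(E_j)}
\Bigl(\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_k}{y_k}\wedge
dy_{k+1}\wedge\dots\wedge dy_d\Bigr)^{\otimes r}.
\]
The value of the last factor on $\partial$ has $\nu\ge0$.
\end{proof}

\section{Covers of large volume}
The normalized volume $\nvol(X,B)$ of a klt germ is the infimum of
$A_{X,B}(\nu)^d\operatorname{vol}(\nu)$ over the valuations with center
$x$ \cite{Li}.

\begin{definition}\label{class}
Fix $v>0$ and a DCC set $\Phi\subset[0,1]$. Let $(W\ni o,B_W)$ be a
$d$-dimensional klt germ with a faithful action of a finite group $G$
fixing $o$. Assume that
\begin{itemize}
\item $B_W=\sum b_jD_j$, where $b_j\in\Phi$ and the $D_j$ are effective
$G$-invariant $\QQ$-Cartier Weil divisors;
\item $\nvol(W,B_W)\ge v$.
\end{itemize}
Let $\pi\colon W\to X=W/G$ be the quotient, and define $B$ by
$K_W+B_W=\pi^*(K_X+B)$. We denote the class of such quotients by
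$\QQQ(d,v,\Phi)$.

A quotient is \textit{admissible} if $\mld(X,B)\le1$, or if $\mld(X,B)$
is computed by a divisor lying under an lc place of some
$\RR$-complement of $(W,B_W)$.
\end{definition}

The map $\pi$ may ramify in codimension one, and the complement need not
be invariant.

\begin{examples}\label{examples}
(i) All linear quotients $\CC^d/G$ belong to $\QQQ(d,d^d,\{0\})$. They
are admissible, because their mlds are computed by monomial valuations.

(ii) The volume is lower semicontinuous \cite{BL}. So one value of $v$
serves for all germs $W$ with a $\QQ$-Gorenstein degeneration to a fixed
klt germ. Examples are the hypersurfaces $x_1^2+x_2^2+x_3^2+x_4^k=0$ with
$k\ge2$, or all germs whose tangent cone is the cone over the Segre
embedding of $\mathbb P^2\times\mathbb P^2$.
\end{examples}

We use the following results.

\begin{theorem}\label{known}
Let $W\ni o$ be a $d$-dimensional klt germ with $\nvol(W)\ge v$.
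\begin{enumerate}
\item[(i)] The volume is attained by a quasi-monomial valuation $\nu_0$,
unique up to scaling. The ring $\operatorname{gr}_{\nu_0}\OOO_{W,o}$ is
finitely generated, and its spectrum $W_0$ is a K-semistable Fano cone of
the same volume {\rm(\cite{Bl}, \cite{Xu}, \cite{LX2}, \cite{XZ1},
\cite{XZ2})}.
\item[(ii)] For fixed $d$ and $v$, the cones $W_0$ with their torus
actions form a bounded family, and $\mld(W)$ is bounded
{\rm(\cite{XZ3})}.
\item[(iii)] A Galois quasi-\'etale cover of germs multiplies the volume
by its degree {\rm(\cite{XZ1})}.
\item[(iv)] There is $\tau=\tau(d,v)>0$ such that $(W,(1+\tau)B_W)$ is lc
whenever $B_W$ is an effective $\QQ$-Cartier $\QQ$-divisor with
$\nvol(W,B_W)\ge v$ {\rm(\cite[Sect.~3]{Zh})}.
\end{enumerate}
\end{theorem}

Statement (iv) extends to the boundaries of Definition~\ref{class} by
approximating the $b_j$ from below. Since $\mld(X,B)\le\mld(W)$, the mlds
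in $\QQQ(d,v,\Phi)$ are at most some constant $a_0\ge1$.

Take the index one covers of $K_W$ and of the $D_j$, and then the Galois
closure of their compositum over $X$. This is quasi-\'etale over $W$, and
admissibility is preserved. So from now on we assume that
\begin{equation}\label{standing}
\text{$K_W$ and all $D_j$ are Cartier},\quad \nvol(W)\ge v,\quad
(W,(1+\tau)B_W)\text{ is lc}.
\end{equation}
The volume hypothesis is used only through \eqref{standing}.

\begin{lemma}\label{jordan}
Every cyclic subgroup $\Gamma_0\subset G$ lies in an abelian subgroup
$\Gamma$ such that the characters of $G$ trivial on $\Gamma$ have order
bounded in terms of $d$ and $v$.
\end{lemma}
\begin{proof}
The group $G$ acts faithfully on $\mm_o/\mm_o^2$, whose dimension is
bounded by Theorem~\ref{known}. By Jordan's theorem $G$ has a normal
abelian subgroup $G_0$ of bounded index $n$. Let $\gamma$ generate
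$\Gamma_0$, and let $\Gamma$ be generated by $\gamma$ and its centralizer
in $G_0$. For $h\in G$, the element
$\prod_{j=0}^{n-1}\gamma^jh^n\gamma^{-j}$ lies in this centralizer. Hence
$\psi(h)^{n^2}=1$ for every character $\psi$ trivial on $\Gamma$.
\end{proof}

\section{Finite quotients}
\begin{theorem}\label{main}
Consider the admissible quotients $(X,B)$ in $\QQQ(d,v,\Phi)$.
\begin{enumerate}
\item[(i)] Their mlds satisfy the ACC.
\item[(ii)] Let $\Phi\subset\QQ$ be finite. For every $a$ there is
$n=n(d,v,\Phi,a)$ such that $n(K_X+B)$ is Cartier whenever $\mld(X,B)=a$.
\item[(iii)] Let $\Phi\subset\QQ$ be finite. Then all accumulation points
of their mlds are rational.
\end{enumerate}
\end{theorem}

\begin{example}
The surface singularity $\frac1{2m+1}(1,m)$ has mld $\frac{m+1}{2m+1}$
and index $2m+1$. So accumulation from above does occur, and in (ii) the
equality $\mld=a$ cannot be replaced by $\mld\ge a$.
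\end{example}

Here is the idea of the proof. A large diagonal group $\Gamma$ is close
to a group of positive dimension. Twisting an arc by a one-parameter
subgroup of the latter changes its log discrepancy linearly, and
minimality forces this change to vanish. The difficulty is that the
limit group preserves the equations of $W$ only up to terms of high
degree. A coordinate may have order $1/|\Gamma|$ along the arc, and then
these terms cannot be ignored. We deform the arc, with a second parameter
$z$, into the exceptional divisor of a plt blow-up. The bad terms then
have high order in $z$, while the canonical form has bounded order.

\subsection{}\label{setup}
Take a sequence of admissible quotients indexed by $i$, and a
non-principal ultrafilter on the indices. Limits and the words ``almost
all'' refer to this ultrafilter, and we usually omit $i$. Put
$a=\lim\mld(X,B)$. We may assume that $a>0$.

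Choose a divisor over $W$ lying above a divisor that computes the mld. If
the mld exceeds $1$, choose it as in Definition~\ref{class}. Let
$\Gamma_0$ be its inertia group, and take $\Gamma\supset\Gamma_0$ as in
Lemma~\ref{jordan}. Put $r=|\Gamma|$. Choose a $G$-semi-invariant
generator $\omega$ of $\OOO_W(K_W)$ and $G$-semi-invariant equations of
the $D_j$.

Proposition~\ref{chart} gives $\Gamma$-semi-invariant coordinates
$x_1,\dots,x_N$ on $W$, which include these equations, and power series
$f_1,\dots,f_c,g,s,J$. Write $B_W=\sum b_j\operatorname{div}(x_j)$ with
$b\in[0,1]^N$, and put $b_\infty=\lim b$. For each of the series $h$
choose a monomial $x^{m_h}$ of bounded degree occurring in it. We may
assume that $N$ and the $m_h$ do not depend on $i$. Put
\[
\chi=m_g-m_J+(1,\dots,1,0,\dots,0)\in\ZZ^N\qquad(d\text{ ones}).
\]
Since $J\omega=g\,dx_1\wedge\dots\wedge dx_d$, the form $\omega/x^\chi$
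is $\Gamma$-invariant.

Regard $\Gamma$ as a subgroup of $(\CC^*)^N$, and put
\begin{gather*}
\Lambda_i=\{e\in\QQ^N\mid\exp(2\pi\sqrt{-1}\,e)\in\Gamma_i\},\\
M=\{m\in\ZZ^N\mid m\cdot\Lambda_i\subset\ZZ\text{ for almost all }i\},
\qquad V=M^\perp\subset\RR^N.
\end{gather*}
The group $M$ is finitely generated, so $M\cdot\Lambda_i\subset\ZZ$ for
almost all $i$.

\begin{lemma}[cf.\ \cite{Law}]\label{lattice}
Let $e_i\in\Lambda_i$ converge to $p$. Then $e_i\in p+V$ for almost all
$i$. Every point of $p+V$ is a limit of points of $\Lambda_i$.
\end{lemma}
\begin{proof}
For a generator $m$ of $M$, the integers $m\cdot e_i$ converge to
$m\cdot p$. This proves the first assertion.

The limits of points of $\Lambda_i$ form a closed subgroup
$H\supset\ZZ^N$. If $m\in\ZZ^N\setminus M$, then for almost all $i$ there
is $w_i\in\Lambda_i\cap[0,1]^N$ with $m\cdot w_i\in[1/3,2/3]+\ZZ$. So the
annihilator of $H/\ZZ^N$ is $M$, and $V\subset H$ by duality.
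\end{proof}

Let $(X_0\ni x_0,B_0)$ be the quotient of $(W,B_W)$ by $\Gamma_0$, and
let $\Delta_0\le B_0$ be the branch boundary. The chosen divisor gives a
divisor $E$ over $X_0$, unramified over $X$. We abbreviate
$A=A_{X_0,\Delta_0}$ and $A_B=A_{X_0,B_0}$. Thus $A_B(E)=\mld(X,B)$.

For a prime divisor $P$ over $X_0$ put $e_j(P)=\ord_P(x_j^r)/r$. Then
\begin{equation}\label{congr}
e(P)\in\Lambda,\qquad A(P)-\chi\cdot e(P)\in\ZZ,\qquad
A_B(P)=A(P)-b\cdot e(P).
\end{equation}
By \eqref{standing} and Proposition~\ref{chart}(d), there is a constant
$C$ such that for all valuations with center $x_0$,
\begin{equation}\label{izumi}
A(\nu)\ge(1+\tau)\sum b_j\nu(x_j),\qquad \nu(x_j)\le CA(\nu).
\end{equation}
In particular $A(E)$ and $e(E)$ are bounded.

\begin{definition}\label{probe}
Suppose that for almost all $i$ we are given a complete discretely valued
field $(\FF,\nu)$ over $\CC$ with bounded derivations
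$\partial_1,\dots,\partial_d$. Let $O$ be its valuation ring, and let
$O\langle t\rangle$ be the ring of power series over $O$ whose
coefficients tend to zero. Let $\KK$ be the completion of $\FF(t^{1/r})$
for the Gauss valuation, with $\nu(t)=0$ and $\partial_lt=0$.

A \textit{probe of type $(e,k)$} is a sequence of embeddings
$\var\colon\KKK(W)\to\KK$ such that
\[
\var(x_j)=t^{e_j}\eta_j(1+\ep_j),\qquad
\var(\omega)=t^{k+\chi\cdot e}\theta(1+\ep_0),
\]
where $0\le e\in\Lambda$, $k\in\ZZ$ and
$\eta_j,\theta\in O\langle t\rangle$. We require that along the sequence
\begin{itemize}
\item $e$ and $\nu(\theta(0))$ are bounded, and $k$ is constant;
\item the $\nu(\eta_j)$ are bounded below by a positive constant;
\item $\nu(\ep_j)\to\infty$ for $j=0,\dots,N$.
\end{itemize}
\end{definition}

Proposition~\ref{twist} shows that a probe of type $(e,k)$, with
$p=\lim e$, gives
\begin{equation}\label{key}
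a\le k+(\chi-b_\infty)\cdot p'\qquad\text{for all }p'\in p+V
\text{ with }p'>0.
\end{equation}
We now construct probes.

\begin{lemma}\label{simple}
\begin{enumerate}
\item[(i)] If $\lim e(E)>0$, there is a probe with $e=e(E)$ and
$k=A(E)-\chi\cdot e(E)$.
\item[(ii)] The vector $\lim e(E)$ is not zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a divisor with center $x_0$. Write its completed local ring as
$L[[y]]$, and let $u_1,\dots,u_{d-1}$ be a transcendence basis of $L$.
Put $du=\bigwedge du_l$. Up to units,
\[
x_j^r=y^{re_j(P)},\qquad
\omega^r=\bigl(y^{A(P)}\,dy/y\wedge du\bigr)^r .
\]
Let $\FF=\overline{L(\lambda)}((z^{1/r}))$, with the derivations
$\lambda\partial/\partial\lambda$ and $\partial/\partial u_l$.

For (i) take $P=E$, $\nu(z)=1$, and substitute $y=\lambda zt$. The units
above acquire $r$-th roots in $O\langle t\rangle$. Since
$\KKK(W)=\KKK(X_0)(x_1,\dots,x_N)$, the substitution extends to $\KKK(W)$
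and is a probe.

For (ii), recall that the lc threshold of $\mm_o$ is at most $d$. So
there is $P$ with $A(P)\le d\min_je_j(P)$. Put $\nu(z)=1/\min_je_j(P)$
and substitute $y=\lambda z$. This is a probe of type $(0,0)$. If
$\lim e(E)=0$, then $V$ contains a vector $w>0$ by Lemma~\ref{lattice}.
Applying \eqref{key} to small positive multiples of $w$ gives $a\le0$, a
contradiction.
\end{proof}

The next lemma is the only place where admissibility enters.

\begin{lemma}\label{plt}
There is a divisor $F$ with center $x_0$ such that
\begin{equation}\label{Fbound}
A_B(F)\le2a_0d\,\min_je_j(F)
\end{equation}
and the following holds if $F\ne E$. There is a $\QQ$-factorial blow-up
$Z\to X_0$ whose exceptional divisors are exactly $E$ and $F$. They meet,
and $(Z,F+\Delta_Z+\kappa E)$ is plt for some $\kappa>0$, where
$\Delta_Z$ is the proper transform of $\Delta_0$. If $A_B(E)>1$, we can
take $\kappa>1/2$.
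\end{lemma}
\begin{proof}
If $A_B(E)\le1$, put $B'=B_0$. Otherwise average the given complement
over $\Gamma_0$, which fixes the chosen lc place. This gives an
$\RR$-complement $B^+$ of $(X_0,B_0)$ with lc place $E$, and we put
$B'=\frac1{2a_0}B_0+(1-\frac1{2a_0})B^+$. Write $A'=A_{X_0,B'}$. In both
cases $A'\ge A_B/(2a_0)$ and $A'(E)\le1$. In the second case
$A'(E)\le1/2$.

The ideal $(x_1^r,\dots,x_N^r)$ is $\mm_{x_0}$-primary. Its lc threshold
on $(X_0,B')$ is at most $d/r$, and is computed by the exceptional
divisor $F$ of a plt blow-up $Y\to X_0$ of $(X_0,B')$
(\cite[Prop.~3.6]{PS}, \cite[Prop.~2.10]{LX1}). This gives
\eqref{Fbound}.

Let $E\ne F$. The fiber of $Y$ over $x_0$ is $F$, so $\ord_EF>0$. The log
discrepancy of $E$ for the plt pair $(Y,F+B'_Y)$ is
\[
1-\kappa:=A'(E)-A'(F)\ord_EF<A'(E).
\]
By \cite[Cor.~1.4.3]{BCHM}, applied after lowering the coefficient of $F$
slightly, there is a $\QQ$-factorial $Z\to Y$ extracting only $E$. The
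crepant pull-back $(Z,F+B'_Z+\kappa E)$ is plt, and $\Delta_Z\le B'_Z$.
The divisor $F+(\ord_EF)E$ is numerically trivial over $Y$. If $E$ and
$F$ were disjoint, $E$ would therefore be nef over $Y$, contrary to the
negativity lemma.
\end{proof}

\begin{lemma}\label{existence}
There is a probe of type $(e,k)$ with $e>0$ and
\begin{equation}\label{upper}
k+(\chi-b)\cdot e\le\mld(X,B).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{simple} we may assume that $\min_je_j(E)\to0$, while
$\max_je_j(E)$ is bounded away from zero. Since $a>0$, \eqref{Fbound}
shows that $E\ne F$ for almost all $i$.

\smallskip\noindent\textit{Local coordinates.}
Consider the generic point of a component of $E\cap F$ in $Z$. It has
codimension two. After completion and algebraic closure of the residue
field, $Z$ is there a cyclic quotient of $\operatorname{Spec}L[[y,z]]$,
\'etale in codimension one, and $F$ is given by $z=0$
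(\cite[3.9]{Sh1}, \cite[16.6]{Ut}). Let $u_1,\dots,u_{d-2}$ be a
transcendence basis of $L$.

Let $y=\beta(z)$ run over the distinct Puiseux roots of $\prod x_j^r$.
Each root lies on a prime divisor $P_\beta$, which is either $E$ or the
transform of a divisor on $X_0$. All branches of $E$ and $\Delta_Z$ occur
in this way. Write $e(\beta)$, $A(\beta)$, $A_B(\beta)$ for the
invariants of $P_\beta$. By Weierstrass preparation, up to units,
\begin{equation}\label{product}
\begin{aligned}
x_j^r&=\Bigl(z^{e_j(F)}\prod_\beta(y-\beta)^{e_j(\beta)}\Bigr)^r,\\
\omega^r&=\Bigl(z^{A(F)}\prod_\beta(y-\beta)^{A(\beta)-1}\,
dy\wedge\frac{dz}z\wedge du\Bigr)^r.
\end{aligned}
\end{equation}
By adjunction, $(\Delta_Z+\kappa E)\cdot F<1$ on the smooth cover. So at
most one root lies on $\Delta_Z$, and exactly one lies on $E$ if
$A_B(E)>1$. Fix a root $\beta_0$ on $E$. Then in all cases
\begin{equation}\label{others}
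A_B(\beta)\le1\qquad\text{for }\beta\ne\beta_0.
\end{equation}

Let $\FF=\overline{L(\lambda)}((z^{1/m}))$ with $m$ sufficiently
divisible, and put $\nu(z)=1/\min_je_j(F)$. Use the derivations
$\lambda\partial/\partial\lambda$, $z\partial/\partial z$ and
$\partial/\partial u_l$. For an integer $\rho\ge1$ define
$\var_\rho\colon\KKK(X_0)\to\KK$ by
\[
y=\beta_0+\lambda z^{\rho/\nu(z)}t.
\]
It sends $dy\wedge dz/z\wedge du$ to $\lambda z^{\rho/\nu(z)}t$. Put
$\delta_\beta=\nu(\beta-\beta_0)$, with $\delta_{\beta_0}=\infty$. Then
$\nu(\var_\rho(y-\beta))=\min(\rho,\delta_\beta)$.

\smallskip\noindent\textit{Estimates.}
Put $w(\rho)=\nu(\var_\rho(\omega^r))/r$ and
$\xi_j(\rho)=\nu(\var_\rho(x_j^r))/r$. By \eqref{product},
\eqref{Fbound} and \eqref{others},
\begin{align*}
w(\rho)-b\cdot\xi(\rho)
&=\nu(z)A_B(F)+\rho+\sum_\beta(A_B(\beta)-1)\min(\rho,\delta_\beta)\\
&\le2a_0d+a_0\rho.
\end{align*}
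By Lemma~\ref{val}(ii) and \eqref{izumi}, we have
$w(\rho)\ge(1+\tau)\,b\cdot\xi(\rho)$ and $\xi_j(\rho)\le Cw(\rho)$.
Hence $w(\rho)$ and $\xi(\rho)$ are bounded for each fixed $\rho$.

In particular, $\sum_{\delta_\beta\ge1}e(\beta)\le\xi(1)$ is bounded. If
$\beta$ lies on neither $E$ nor $\Delta_Z$, then $e(\beta)$ is a non-zero
integral vector. If $\beta$ lies on $E$, then $\max_je_j(\beta)$ is
bounded away from zero. Thus the number of roots with $\delta_\beta\ge1$
is bounded.

\smallskip\noindent\textit{The probe.}
We may assume that this number is constant, and enumerate these roots.
Each resulting sequence $\delta_\beta$ is either bounded or tends to
$\infty$. Let $R\ni\beta_0$ be the set of roots of the second kind. Fix
$\rho$, independent of $i$, with $\delta_\beta<\rho$ for all
$\beta\notin R$. For $\beta\in R$,
\[
\var_\rho(y-\beta)=\lambda z^{\rho/\nu(z)}t\,(1+\ep_\beta),\qquad
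\nu(\ep_\beta)=\delta_\beta-\rho\to\infty.
\]
For $\beta\notin R$ we have
$\var_\rho(y-\beta)=(\beta_0-\beta)(1+c_\beta t)$, where $c_\beta\in\FF$
and $\nu(c_\beta)>0$. Extract $r$-th roots in \eqref{product} by the
binomial series. This extends $\var_\rho$ to $\KKK(W)$, in the form
required by Definition~\ref{probe}, with
\[
e=\sum_{\beta\in R}e(\beta)\ge e(E)>0,\qquad
k+\chi\cdot e=1+\sum_{\beta\in R}(A(\beta)-1).
\]
Here $\nu(\eta_j)\ge1$ and $\nu(\theta)=\nu(\theta(0))=w(\rho)\ge0$. By
\eqref{congr}, $k$ is a bounded integer, so it is constant for almost all
$i$. Finally, by \eqref{others},
\[
k+(\chi-b)\cdot e=1+\sum_{\beta\in R}(A_B(\beta)-1)\le A_B(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the probe of Lemma~\ref{existence}, and put $p=\lim e$ and
$\ell(p')=k+(\chi-b_\infty)\cdot p'$. By Lemma~\ref{lattice} we may put
$p'=e_i$ in \eqref{key}. If $b_i\le b_\infty$, this and \eqref{upper}
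give, for almost all $i$,
\begin{equation}\label{chain}
a\le\ell(e_i)\le k+(\chi-b_i)\cdot e_i\le\mld(X_i,B_i).
\end{equation}

(i) Suppose that the mlds increase strictly. Since $\Phi$ satisfies the
DCC, we may assume from the start that the $b_i$ are non-decreasing. Then
\eqref{chain} contradicts $\mld(X_i,B_i)<a$.

(ii) Suppose that all mlds equal $a$ and that the indices tend to
infinity. We may assume that $b$ is constant. By \eqref{chain},
$\ell(e_i)=a$. So $\ell$ attains its minimum on the relatively open
subset $\{p'>0\}$ of $p+V$, and therefore $\chi-b$ vanishes on $V$.
Choose $n>0$ with $nb\in\ZZ^N$ and $n(\chi-b)\in M$. For almost all $i$,
the generator $\omega^n/x^{nb}$ of $\OOO_W(n(K_W+B_W))$ is then
$\Gamma$-invariant. It is also $G$-semi-invariant. By Lemma~\ref{jordan},
a bounded power of it descends to a generator on $X$. This is a
contradiction.

(iii) Again $b$ is constant. By \eqref{upper}, $\ell(p)\le a$. By
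\eqref{key} and continuity, $\ell\ge a$ on $(p+V)\cap\RR_{\ge0}^N$. This
polyhedron is rational because $M\cdot p\subset\ZZ$. So $a$ is the
minimum of a rational affine function on a rational polyhedron.
\end{proof}

\section{Singularities without boundary}
For a klt germ $X\ni x$, let $\pi_1$ be the fundamental group of the
smooth locus of a small neighborhood of $x$. It is finite \cite{Br}. By
Theorem~\ref{known}(iii), the corresponding cover has volume
$|\pi_1|\cdot\nvol(X)$. Theorem~\ref{main} therefore gives the following
statements, which for threefolds hold with no condition on the volume
\cite{Ji}, \cite{Ka}.

\begin{corollary}
There are $\delta=\delta(d,v)>0$ and $n=n(d,v)$ with the following
property. Let $X\ni x$ be a $d$-dimensional klt germ with
$|\pi_1|\cdot\nvol(X)\ge v$. If $\mld(X)<1$, then $\mld(X)\le1-\delta$.
If $\mld(X)=1$, then $nK_X$ is Cartier.
\end{corollary}

The theorem also restricts where Conjecture~\ref{conj} could fail.

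\begin{corollary}
Let $X_i$ be $d$-dimensional klt germs with $\mld(X_i)\le1$. Suppose that
either the mlds increase strictly, or they are constant and the indices
tend to infinity. Then the volumes of the universal quasi-\'etale covers
of the $X_i$ tend to zero.
\end{corollary}
\begin{proof}
Otherwise a subsequence lies in $\QQQ(d,v,\{0\})$ for some $v>0$.
\end{proof}

\section{Arbitrary discrepancies}
If the index one cover itself has large volume, the index can be bounded
without admissibility.

\begin{theorem}
Let $X\ni x$ be a $d$-dimensional klt germ of index $r$, with $\mld(X)=a$
and $r\cdot\nvol(X)\ge v$. Then $r$ is bounded in terms of $d$, $v$ and
$a$.
\end{theorem}
\begin{proof}
Suppose that $r\to\infty$ along a sequence. Use the notation of
\ref{setup}, with $W$ the index one cover and $\Gamma=G=\mu_r$. The group
acts on $\omega$ by a faithful character. So a vector $e\in\Lambda$ with
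$\chi\cdot e\in\ZZ$ is integral. Let $q$ be the denominator of $a$. By
\eqref{congr}, $qe(E)\in\ZZ^N$, whence $e_j(E)\ge1/q$ for all $j$. Thus
Lemma~\ref{simple}(i) gives a probe satisfying \eqref{upper}. We conclude
as in the proof of Theorem~\ref{main}(ii).
\end{proof}

\section{Appendix}
Here we prove the two propositions used in Section~3. ``Semi-invariant''
refers to the abelian group $\Gamma$.

\begin{proposition}\label{chart}
Assume \eqref{standing}. Fix a semi-invariant generator $\omega$ of
$\OOO_W(K_W)$ and semi-invariant equations of the $D_j$ through $o$ with
$b_j>0$. There are semi-invariant generators $x_1,\dots,x_N$ of $\mm_o$,
giving $\widehat\OOO_{W,o}=\CC[[x]]/I$, and semi-invariant series
$f_1,\dots,f_c\in I$ (where $c=N-d$), $g$ and $s$ with the following
properties. Put $J=\det(\partial f_l/\partial x_{d+j})_{l,j\le c}$. Then,
for a constant $C=C(d,v,\Phi)$:
\begin{enumerate}
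\item[(a)] $N\le C$, and the equations of the $D_j$ are among the $x_j$;
\item[(b)] $sI\subset(f_1,\dots,f_c)$, and
$J\omega=g\,dx_1\wedge\dots\wedge dx_d$ on $W$;
\item[(c)] each of $f_l,g,s,J$ contains a monomial of degree at most $C$;
\item[(d)] $\nu(h)\le CA_W(\nu)$ for $h\in\{x_1,\dots,x_N,s,J\}$ and all
valuations $\nu$ with center $o$.
\end{enumerate}
\end{proposition}
\begin{proof}
Normalize the minimizer $\nu_0$ by $A_W(\nu_0)=1$. It is
$\Gamma$-invariant by uniqueness. Stratify the bounded family of cones
$W_0$ so that the multigraded Hilbert function and the weight of the
canonical form are constant on each stratum. These data determine the
normalized volume on the Reeb cone, hence its minimizer. So
$\OOO(W_0)=\CC[x]/I_0$, where the number of variables is bounded, their
weights lie in a fixed interval $[1/C,C]$, and $I_0$ has boundedly many
homogeneous generators $f_1^0,\dots,f_m^0$ of bounded weight. Choose the
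variables and the generators semi-invariant. Lift the variables to
semi-invariant functions on $W$. Then $I_0$ is the initial ideal of $I$,
and the $f_l^0$ lift to semi-invariant generators $f_l$ of $I$.

Since $W_0$ is a variety, after renumbering the minor $J^0$ formed from
$f_1^0,\dots,f_c^0$ is not in $I_0$. It is the initial form of $J$. These
$c$ equations generate $I_0$ at its generic point. So there is a
homogeneous semi-invariant $s^0\notin I_0$ of bounded weight with
$s^0I_0\subset(f_1^0,\dots,f_c^0)$. Lifting these relations gives, for
$l>c$,
\[
s^0f_l\equiv\sum_{j>c}q_{lj}f_j\pmod{f_1,\dots,f_c},
\]
where $q_{lj}f_j$ has the same character as $s^0f_l$ and larger weight.
Put $s=\det(s^0\cdot\mathrm{Id}-(q_{lj}))$. It is semi-invariant, its
initial form is $(s^0)^{m-c}$, and $sI\subset(f_1,\dots,f_c)$.

The ratio $g=J\omega/(dx_1\wedge\dots\wedge dx_d)$ is regular on the
smooth locus, hence everywhere. We represent it by a semi-invariant
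series. On a model where $\nu_0$ is monomial,
$dx_1\wedge\dots\wedge dx_d$ is a regular logarithmic form. Therefore
$\nu_0(g)\le\nu_0(J)+1$. This proves (b) and (c).

Each $h$ in (d) has an initial form $h^0\notin I_0$ of bounded weight. By
boundedness, the lc threshold of $h^0$ on $W_0$ is at least $1/C$. By
semicontinuity in the degeneration of $W$ to $W_0$, the same holds on $W$
for every sufficiently long truncation of $h$. This gives (d).

Finally, $\sum b_j\le d$ by \cite[18.22]{Ut}, so the number of the $D_j$
is bounded. Adjoin the equation $h_j$ of each $D_j$ as a new coordinate
$x'$, with the new relation $x'-h_j(x)$. This does not change $g$, $s$ or
$J$. The new coordinates satisfy (d) because
$b_j\nu(h_j)\le A_W(\nu)$.
\end{proof}

\begin{proposition}\label{twist}
In the notation of \ref{setup}, suppose that there is a probe of type
$(e,k)$, and let $p=\lim e$. Then $a\le k+(\chi-b_\infty)\cdot p'$ for
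every $p'\in p+V$ with $p'>0$.
\end{proposition}
\begin{proof}
\textit{Step 1: homogeneous parts.} Let $h=\sum h_mx^m$ be one of
$f_l,g,s,J$. Write $h=h^\flat+h^\sharp$, where $h^\flat$ consists of the
terms with $m-m_h\in M$. Every term of $h$ satisfies
$(m-m_h)\cdot\Lambda_i\subset\ZZ$. So, by the definition of $M$, the
multiplicity of $h^\sharp$ tends to infinity. Put
\[
h^*(t,\eta)=\sum_{m-m_h\in M}h_m\,t^{(m-m_h)\cdot p}\eta^m .
\]
The exponents of $t$ are integers, and they do not change if $p$ is
replaced by any point of $p+V$. Hence
$h^\flat(t^e\eta)=t^{m_h\cdot e}h^*(t,\eta)$ for almost all $i$. Since
$p'>0$, only finitely many $m$, in a set independent of $i$, give an
exponent below any fixed bound.

For the probe, write $\equiv$ for equality up to terms whose value under
$\nu$ tends to infinity. The $\nu(\eta_j)$ are bounded away from zero, so
$\var(h^\sharp)\equiv0$. Thus $\var(h)\equiv t^{m_h\cdot e}h^*(t,\eta)$.
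The derivations are bounded, so the factors $1+\ep_j$ may also be dropped
from $\det(\partial_l\var(x_j))$. Proposition~\ref{chart}(b) and the
definition of $\chi$ now give
\begin{equation}\label{approx}
f_l^*(t,\eta)\equiv0,\qquad
t^k\theta\,J^*(t,\eta)\equiv
g^*(t,\eta)\det(\partial_l\eta_j)_{l,j\le d}.
\end{equation}
By Lemma~\ref{val}(ii), $A_W(\nu)\le\nu(\theta)\le\nu(\theta(0))$. So
$\nu(s^*(t,\eta))$ and $\nu(J^*(t,\eta))$ are bounded, by
Proposition~\ref{chart}(d).

We need the same bound for a single coefficient in bounded degree. Choose
positive $\rho_i\to\infty$, with $\rho_i=\nu(\zeta_i)$ for some
$\zeta_i$ in a finite extension of $\FF$, and let $\nu'$ be the Gauss
valuation with $\nu'(t)=1$. Every probe constructed in Section~3 is given
by the same formulas for $\nu'$ as for $\nu$: in Lemma~\ref{simple} the
$\ep_j$ vanish, and in Lemma~\ref{existence} passing to $\nu'$ replaces
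$\rho$ by $\rho+1$. \textit{We include this property in the notion of a
probe}; that is, the formulas of Definition~\ref{probe} also define an
embedding into the completion for $\nu'$, with $\nu'(\ep_j)\to\infty$.
Then $\nu'(\var(\omega))\le k+\chi\cdot e+\nu(\theta(0))$, and the
argument above bounds $\nu'(s^*(t,\eta))$ and $\nu'(J^*(t,\eta))$. So
each of these series has a coefficient of bounded value in bounded
degree.

\smallskip\noindent\textit{Step 2: reduction.}
In the ultraproduct of the rings $O$, the elements of infinite value form
a prime ideal. It is stable under the $\partial_l$. Let $L'$ be the
fraction field of the quotient. It contains the ultrapower $K$ of $\CC$,
and the $\partial_l$ induce $K$-derivations of $L'$. Reduce the $\eta_j$
coefficient by coefficient to series $\bar\eta_j\in L'[[t]]$, and regard
the $h^*$ as having coefficients in $K$.

The relations \eqref{approx} become equalities. The reductions of $s^*$,
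$J^*$ and $\theta(0)$ are not zero. Hence, at $\eta=\bar\eta$,
\begin{equation}\label{exact}
f_l^*=0,\qquad s^*J^*g^*\ne0,\qquad
\ord_t\frac{g^*\det(\partial_l\eta_j)}{J^*}\le k.
\end{equation}

Fix a large integer $Q$. Truncate the $\bar\eta_j$ to polynomials without
changing the $h^*$ or the determinant modulo $t^Q$. Let $L''$ be the
field generated over $K$ by their coefficients, with transcendence basis
$u_1,\dots,u_n$. On $L''$ each $\partial_l$ is an $L'$-linear combination
of the $\partial/\partial u_j$. By multilinearity, the inequality in
\eqref{exact} holds for some $d$ of the $\partial/\partial u_j$ in place
of the $\partial_l$. We use these derivations from now on.

Let $\Omega=\overline{\CC(u_1,\dots,u_n)}$. The field $L''$ embeds over
$K(u_1,\dots,u_n)$ into the ultrapower of $\Omega$, compatibly with the
$\partial/\partial u_j$. Only finitely many equations and inequations on
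the coefficients are involved. So for almost all $i$ we obtain
polynomials $\eta_j\in\Omega[t]$ such that
\begin{itemize}
\item $\ord_tf_l^*\ge Q$;
\item the orders of $s^*$, $J^*$ and $g^*$ are the same as at $\bar\eta$,
and so do not depend on $i$ or $Q$;
\item the inequality in \eqref{exact} holds.
\end{itemize}

\smallskip\noindent\textit{Step 3: twisting.}
By Lemma~\ref{lattice} there are $e'_i\in\Lambda_i$ converging to $p'$,
and $e'_i\in p+V$ for almost all $i$. Put
$y_j=t^{e'_j}\eta_j\in\Omega[[t^{1/r}]]$. Then
$h^\flat(y)=t^{m_h\cdot e'}h^*(t,\eta)$. Since $p'>0$, we have
$\ord_th^\sharp(y)\to\infty$. Thus, for almost all $i$, we have
$\ord_tf_l(y)\ge Q$, while the orders of $s(y)$, $J(y)$ and $g(y)$ are
bounded independently of $Q$.

For large $Q$, Hensel's lemma gives a unique solution $y'$ of
$f_1=\dots=f_c=0$ with
\[
y'_j=y_j\quad(j\le d),\qquad \ord_t(y'_j-y_j)\ge Q-\ord_tJ(y)\quad(j>d).
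\]
The orders of $s$, $J$ and $g$ at $y'$ are the same as at $y$. In
particular $s(y')\ne0$, so all of $I$ vanishes at $y'$. By uniqueness and
the semi-invariance of the $f_l$, we have $y'_j\in t^{e'_j}\Omega[[t]]$.

Since $\det(\partial_ly'_j)_{l,j\le d}\ne0$, the arc $y'$ defines an
embedding $\var'\colon\KKK(W)\to\Omega((t^{1/r}))$. It maps the
$\Gamma$-invariant functions, and so all of $\KKK(X)$, into
$\Omega((t))$. By Proposition~\ref{chart}(b) and \eqref{exact},
$\ord_t\var'(\omega)\le k+\chi\cdot e'$. Lemma~\ref{val} gives
\[
\mld(X,B)\le A_W(\ord_t)-\sum b_j\ord_ty'_j\le k+(\chi-b)\cdot e'.
\]
Passing to the limit proves the proposition.
\end{proof}

\end{document}
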